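\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bsa}{\mathbb B_{\mathrm{sa}}}
\newcommand{\W}{W_{2,\mathrm{DPT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[An Elementary Proof of a Quantum Triangle Inequality]{An Elementary Proof of the Triangle Inequality for the Quantum Wasserstein Divergence}
\author{Claude}
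\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short, self-contained proof of the triangle inequality for the quantum Wasserstein divergence, which was conjectured by De Palma and Trevisan and first proved by Wirth. The idea is that the costs of two channels and of their composition are the squared side lengths of an explicit Euclidean triangle.
\end{abstract}

\maketitle

\section{Introduction}

The quadratic Wasserstein distance has many noncommutative counterparts. Some are defined dynamically, like the metric of Carlen and Maas \cite{CM14}. Others minimize a cost over transport plans, like the distances of Biane and Voiculescu \cite{BV01}, Golse, Mouhot and Paul \cite{GMP16}, De Palma and Trevisan \cite{DPT21} and Duvenhage \cite{Duv22}. For distances of the second kind, the triangle inequality is a recurring difficulty, because two quantum couplings with a common marginal cannot in general be glued to a tripartite state.

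De Palma and Trevisan use quantum channels as transport plans. For bounded self-adjoint cost operators $x_1,\dots,x_d$ and density operators $\rho$, $\sigma$, their distance is given by
\begin{equation}\label{eq:D}
    D(\rho,\sigma)^2=\inf_\Phi\sum_{k=1}^d\Big(\tr(\rho x_k^2)+\tr(\sigma x_k^2)-2\tr\big(\Phi(x_k)\sigma^{1/2}x_k\sigma^{1/2}\big)\Big),
\end{equation}
with $\Phi$ ranging over the normal unital completely positive maps whose predual sends $\sigma$ to $\rho$. By composing channels, they obtained a triangle inequality up to an error term, namely the self-distance of the intermediate state \cite[Theorem 2]{DPT21}. Self-distances need not vanish, and subtracting them leads to the \emph{quantum Wasserstein divergence}
\begin{equation}\label{eq:W}
    \W(\rho,\sigma)=\Big(D(\rho,\sigma)^2-\tfrac12D(\rho,\rho)^2-\tfrac12D(\sigma,\sigma)^2\Big)^{1/2}.
\end{equation}

\begin{conjecture}[De Palma, Trevisan {\cite[Remark 5.6]{DPT24}}]
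    For any three states,
    \begin{equation*}
        \W(\rho_1,\rho_3)\leq \W(\rho_1,\rho_2)+\W(\rho_2,\rho_3).
    \end{equation*}
\end{conjecture}

Bunth, Pitrik, Titkos and Virosztek \cite{BPTV24,BPTV25} confirmed this when one of the three states is pure, and Wirth \cite{Wir25} settled the general case. Wirth shows that the square root of the cost is subadditive under composition of channels. To this end, he builds two partial isometries from the Kraus operators of a channel and uses analytic continuation along the modular groups, Schwarz reflection and the residue theorem to write the cost as an integral of squared Hilbert--Schmidt distances. We know of no other proof of the general case.

In this note we prove the same subadditivity (Theorem \ref{thm:subadditivity}), and with it the triangle inequality (Corollary \ref{cor:triangle}), by elementary means. We move the cost operators of the two outer systems to the middle one. This can only shorten them in the KMS norm, and once the two lost lengths are recorded in two extra real coordinates, the three costs become the squared side lengths of a triangle. The shortening itself comes down to the fact that a bounded convex sequence cannot increase. No Kraus operators, modular groups, complex analysis or interpolation are needed, and the maps only have to be positive. Wirth's integral formula, which is of interest in its own right, is bypassed and not reproved.

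The ingredients have a long history. The dual map in Lemma \ref{lem:dual} is due to Accardi and Cecchini \cite{AC82} and Petz \cite{Pet84}. The contractivity in Lemma \ref{lem:contraction} is also known: it is obtained by interpolation in \cite[Lemma 3.1]{Wir25}, where it serves to define the cost for unbounded operators, and for positive maps on matrix algebras it is deduced from Woronowicz's maximum principle in \cite[Section 2.3]{vLW26}. We prove both lemmas in full, the second by adapting the iteration argument for symmetrizable operators that goes back to Krein \cite{Kre98} and Lax \cite{Lax54}. Compensating for a contraction by extra coordinates is the basic device of dilation theory \cite{Hal50}. Our contribution is the observation that these tools suffice. The resulting proof can be viewed as an extension of the Cauchy--Schwarz argument in \cite[Theorem 1]{BPTV24} from product couplings to arbitrary ones.

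Section \ref{sec:bounded} contains the proof for bounded cost operators. In Section \ref{sec:unbounded} we pass to unbounded ones by truncation, which gives the triangle inequality in the full generality of \cite{Wir25}.

\subsection*{Notation} Hilbert spaces need not be separable, and states need not be faithful. We denote by $\mathbb B(H)$ the bounded operators on $H$, by $\Bsa(H)$ the real subspace of self-adjoint ones, and by $S^1(H)$ and $S^2(H)$ the trace class and the Hilbert--Schmidt class. The operator norm is $\norm\cdot$, and the subscript $2$ marks the Hilbert--Schmidt norm and inner product. The predual of a normal positive map $\Phi\colon\mathbb B(H)\to\mathbb B(K)$ is the positive map $\Phi_\ast\colon S^1(K)\to S^1(H)$ determined by $\tr(x\Phi_\ast(\tau))=\tr(\Phi(x)\tau)$.

\section{Triangle inequality in the bounded case}\label{sec:bounded}

After two lemmas on the KMS inner product, we prove the subadditivity of the cost (Theorem \ref{thm:subadditivity}) and deduce the triangle inequality (Corollary \ref{cor:triangle}).

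The \emph{KMS inner product} of a positive operator $\rho\in S^1(H)$ is
\begin{equation*}
    \langle x,y\rangle_\rho=\tr(x\rho^{1/2}y\rho^{1/2})=\langle\rho^{1/4}x\rho^{1/4},\rho^{1/4}y\rho^{1/4}\rangle_2,\qquad x,y\in\Bsa(H).
\end{equation*}
This bilinear form is real, symmetric and positive semidefinite. Its seminorm satisfies
\begin{equation}\label{eq:crude}
    \norm{x}_\rho^2\leq\norm{x\rho^{1/2}}_2^2\leq\norm{x}^2\tr\rho.
\end{equation}

Given positive operators $\rho\in S^1(H)$ and $\sigma\in S^1(K)$, we call a linear map $\Phi\colon\mathbb B(H)\to\mathbb B(K)$ \emph{$(\rho,\sigma)$-admissible} if it is normal, unital and positive and $\Phi_\ast(\sigma)=\rho$. Applying such a map to $-\norm x1\leq x\leq\norm x1$ shows that $\norm{\Phi(x)}\leq\norm x$ for $x\in\Bsa(H)$.

\begin{lemma}[Dual map]\label{lem:dual}
    Let $\Phi$ be $(\rho,\sigma)$-admissible. For every $y\in\Bsa(K)$ there is an operator $\Phi^\dagger(y)\in\Bsa(H)$ with $\norm{\Phi^\dagger(y)}\leq\norm y$ and
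    \begin{equation}\label{eq:dual}
        \langle\Phi(x),y\rangle_\sigma=\langle x,\Phi^\dagger(y)\rangle_\rho\qquad\text{for all }x\in\Bsa(H).
    \end{equation}
\end{lemma}
\begin{proof}
    Let $\tau=\Phi_\ast(\sigma^{1/2}y\sigma^{1/2})$. As $\Phi_\ast$ is positive, we have $-\norm y\rho\leq\tau\leq\norm y\rho$. Hence the self-adjoint operators
    \begin{equation*}
        z_\varepsilon=(\rho+\varepsilon)^{-1/2}\tau(\rho+\varepsilon)^{-1/2},\qquad\varepsilon>0,
    \end{equation*}
    have norm at most $\norm y$. Choose for $\Phi^\dagger(y)$ a cluster point of $z_\varepsilon$ as $\varepsilon\to0$ in the weak operator topology. Since $(\rho+\varepsilon)^{1/2}\to\rho^{1/2}$ in norm, we get $\rho^{1/2}\Phi^\dagger(y)\rho^{1/2}=\tau$. Thus both sides of \eqref{eq:dual} equal $\tr(x\tau)$.
\end{proof}

We fix one such choice of $\Phi^\dagger(y)$ for each $y$. Linearity of $\Phi^\dagger$ will not be used.

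\begin{lemma}[Contractivity]\label{lem:contraction}
    If $\Phi$ is $(\rho,\sigma)$-admissible, $x\in\Bsa(H)$ and $y\in\Bsa(K)$, then $\norm{\Phi(x)}_\sigma\leq\norm x_\rho$ and $\norm{\Phi^\dagger(y)}_\rho\leq\norm y_\sigma$.
\end{lemma}
\begin{proof}
    Apply $\Phi$ and $\Phi^\dagger$ in turn:
    \begin{equation*}
        u_0=x,\quad u_1=\Phi(u_0),\quad u_2=\Phi^\dagger(u_1),\quad u_3=\Phi(u_2),\quad\dots
    \end{equation*}
    Let $a_n=\langle u_n,u_n\rangle$, where we use the KMS inner product of $\rho$ for terms with even index and that of $\sigma$ for terms with odd index. Since $\norm{u_n}\leq\norm x$, the sequence $(a_n)$ is bounded by \eqref{eq:crude}. It is also convex, because \eqref{eq:dual} gives
    \begin{equation*}
        a_n=\langle u_{n-1},u_{n+1}\rangle\leq\tfrac12(a_{n-1}+a_{n+1}),\qquad n\geq1.
    \end{equation*}
    Therefore $a_n\geq a_0+n(a_1-a_0)$ for all $n$, and boundedness forces $a_1\leq a_0$. This is the first inequality. For the second, start with $u_0=y$ and apply $\Phi^\dagger$ first.
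\end{proof}

For tuples $\bm x,\bm y\in\Bsa(H)^d$ we put $\langle\bm x,\bm y\rangle_\rho=\sum_{k=1}^d\langle x_k,y_k\rangle_\rho$ and $\norm{\bm x}_\rho^2=\langle\bm x,\bm x\rangle_\rho$, and we let maps act entrywise. By summation, \eqref{eq:dual} and Lemma \ref{lem:contraction} hold for tuples as well.

\begin{definition}[Cost]\label{def:cost}
    The \emph{cost} of a $(\rho,\sigma)$-admissible map $\Phi$ with respect to $\bm x\in\Bsa(H)^d$ and $\bm y\in\Bsa(K)^d$ is
    \begin{equation*}
        C_{\rho,\sigma,\bm x,\bm y}(\Phi)=\norm{\bm x}_\rho^2+\norm{\bm y}_\sigma^2-2\langle\Phi(\bm x),\bm y\rangle_\sigma.
    \end{equation*}
\end{definition}

By Lemma \ref{lem:contraction}, the cost is at least $\norm{\Phi(\bm x)-\bm y}_\sigma^2$, so it is nonnegative.

\begin{theorem}[Subadditivity of the cost]\label{thm:subadditivity}
    Let $\rho_j\in S^1(H_j)$ be positive and $\bm x_j\in\Bsa(H_j)^d$ for $j=1,2,3$. Suppose that $\Phi$ is $(\rho_1,\rho_2)$-admissible and $\Psi$ is $(\rho_2,\rho_3)$-admissible. Then $\Psi\circ\Phi$ is $(\rho_1,\rho_3)$-admissible and
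    \begin{equation}\label{eq:subadditivity}
        C_{\rho_1,\rho_3,\bm x_1,\bm x_3}(\Psi\circ\Phi)^{1/2}\leq C_{\rho_1,\rho_2,\bm x_1,\bm x_2}(\Phi)^{1/2}+C_{\rho_2,\rho_3,\bm x_2,\bm x_3}(\Psi)^{1/2}.
    \end{equation}
\end{theorem}
\begin{proof}
    Admissibility follows from $(\Psi\circ\Phi)_\ast=\Phi_\ast\circ\Psi_\ast$. The tuples $\bm u=\Phi(\bm x_1)$ and $\bm v=\Psi^\dagger(\bm x_3)$ both lie in $\Bsa(H_2)^d$. By Lemma \ref{lem:contraction}, there are real numbers $\alpha$, $\beta$ with
    \begin{equation*}
        \norm{\bm x_1}_{\rho_1}^2=\norm{\bm u}_{\rho_2}^2+\alpha^2,\qquad\norm{\bm x_3}_{\rho_3}^2=\norm{\bm v}_{\rho_2}^2+\beta^2.
    \end{equation*}
    By \eqref{eq:dual}, we have $\langle\Psi(\bm x_2),\bm x_3\rangle_{\rho_3}=\langle\bm x_2,\bm v\rangle_{\rho_2}$ and $\langle\Psi(\bm u),\bm x_3\rangle_{\rho_3}=\langle\bm u,\bm v\rangle_{\rho_2}$. Hence
    \begin{align*}
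        C_{\rho_1,\rho_2,\bm x_1,\bm x_2}(\Phi)&=\norm{\bm u-\bm x_2}_{\rho_2}^2+\alpha^2,\\
        C_{\rho_2,\rho_3,\bm x_2,\bm x_3}(\Psi)&=\norm{\bm x_2-\bm v}_{\rho_2}^2+\beta^2,\\
        C_{\rho_1,\rho_3,\bm x_1,\bm x_3}(\Psi\circ\Phi)&=\norm{\bm u-\bm v}_{\rho_2}^2+\alpha^2+\beta^2.
    \end{align*}
    These are the squared distances between the three points
    \begin{equation*}
        (\bm u,\alpha,0),\qquad(\bm x_2,0,0),\qquad(\bm v,0,\beta)
    \end{equation*}
    of $\Bsa(H_2)^d\oplus\mathbb R^2$ in the seminorm $(\bm w,s,t)\mapsto(\norm{\bm w}_{\rho_2}^2+s^2+t^2)^{1/2}$. The triangle inequality for this seminorm is \eqref{eq:subadditivity}.
\end{proof}

\begin{definition}[Wasserstein divergence]\label{def:divergence}
    Fix $\bm x\in\Bsa(H)^d$. For density operators $\rho$, $\sigma$ on $H$ we set
    \begin{equation}\label{eq:divergence}
        \W(\rho,\sigma)=\inf_\Phi C_{\rho,\sigma,\bm x,\bm x}(\Phi)^{1/2},
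    \end{equation}
    where $\Phi$ ranges over the completely positive $(\rho,\sigma)$-admissible maps.
\end{definition}

One such map is $x\mapsto\tr(\rho x)1$, so the infimum is finite.

\begin{remark}
    This is the definition used in \cite{Wir25}, and it agrees with \eqref{eq:W}. Indeed, with $I(\rho)=\sum_k\tr(\rho x_k^2)-\norm{\bm x}_\rho^2$, formula \eqref{eq:D} reads
    \begin{equation*}
        D(\rho,\sigma)^2=\inf_\Phi C_{\rho,\sigma,\bm x,\bm x}(\Phi)+I(\rho)+I(\sigma).
    \end{equation*}
    Costs are nonnegative and $C_{\rho,\rho,\bm x,\bm x}(\mathrm{id})=0$, so $I(\rho)=\frac12D(\rho,\rho)^2$.
\end{remark}

\begin{corollary}\label{cor:triangle}
    All density operators $\rho_1,\rho_2,\rho_3$ on $H$ satisfy
    \begin{equation*}
        \W(\rho_1,\rho_3)\leq\W(\rho_1,\rho_2)+\W(\rho_2,\rho_3).
    \end{equation*}
\end{corollary}
\begin{proof}
    Take $\bm x_1=\bm x_2=\bm x_3=\bm x$ in Theorem \ref{thm:subadditivity}. If $\Phi$ and $\Psi$ are completely positive, then so is $\Psi\circ\Phi$, and the left side of \eqref{eq:subadditivity} is at least $\W(\rho_1,\rho_3)$. Now take the infimum over $\Phi$ and $\Psi$.
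\end{proof}

\section{Extension to unbounded cost operators}\label{sec:unbounded}

Theorem \ref{thm:subadditivity} allows a different tuple for each state. We may therefore truncate unbounded cost operators separately for each of the three states and pass to the limit. The definitions below are those of \cite[Section 3]{Wir25}.

\begin{definition}[Finite second moments]
    A positive operator $\rho\in S^1(H)$ has \emph{finite second moments} with respect to a $d$-tuple $\bm x$ of possibly unbounded self-adjoint operators on $H$ if, for every $k$, we have $\rho^{1/4}H\subset\dom(x_k)$ and the operator $i_\rho(x_k)=\rho^{1/4}x_k\rho^{1/4}$ is Hilbert--Schmidt.
\end{definition}

\begin{lemma}\label{lem:truncation}
    If $\rho$ has finite second moments with respect to $\bm x$, then there are tuples $\bm x^{(n)}\in\Bsa(H)^d$ such that $i_\rho(x_k^{(n)})\to i_\rho(x_k)$ in $S^2(H)$ for every $k$.
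\end{lemma}
\begin{proof}
    The spectral projection $p_n=1_{[1/n,\infty)}(\rho)$ has finite rank, and its range lies in $\rho^{1/4}H\subset\dom(x_k)$. Hence $x_k^{(n)}=p_nx_kp_n$ is bounded and self-adjoint. The $p_n$ commute with $\rho$ and increase to its support projection $p$, so that
    \begin{equation*}
        i_\rho(x_k^{(n)})=p_n\,i_\rho(x_k)\,p_n\to p\,i_\rho(x_k)\,p=i_\rho(x_k)\qquad\text{in }S^2(H).\qedhere
    \end{equation*}
\end{proof}

In particular, $i_\rho(x_k)$ lies in the closure $L^2_{\mathrm{sa}}(\rho)$ of $i_\rho(\Bsa(H))$ in $S^2(H)$. For $x\in\Bsa(H)$ we have $\norm{i_\rho(x)}_2=\norm x_\rho$. If $\Phi$ is $(\rho,\sigma)$-admissible, Lemma \ref{lem:contraction} therefore shows that $i_\rho(x)\mapsto i_\sigma(\Phi(x))$ is well defined and extends to a real linear contraction $\Phi^{(2)}\colon L^2_{\mathrm{sa}}(\rho)\to L^2_{\mathrm{sa}}(\sigma)$.

\begin{definition}[Cost and Wasserstein divergence]
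    Suppose that $\rho$ and $\sigma$ have finite second moments with respect to $\bm x$ and $\bm y$, respectively. The \emph{cost} of a $(\rho,\sigma)$-admissible map $\Phi$ is
    \begin{equation*}
        C_{\rho,\sigma,\bm x,\bm y}(\Phi)=\sum_{k=1}^d\Big(\norm{i_\rho(x_k)}_2^2+\norm{i_\sigma(y_k)}_2^2-2\langle\Phi^{(2)}(i_\rho(x_k)),i_\sigma(y_k)\rangle_2\Big).
    \end{equation*}
    For density operators on $H$ with finite second moments with respect to a fixed tuple $\bm x$, the \emph{Wasserstein divergence} is given by \eqref{eq:divergence} with this cost.
\end{definition}

For bounded tuples, this is the cost from Definition \ref{def:cost}.

\begin{corollary}
    Theorem \ref{thm:subadditivity} remains true for tuples $\bm x_j$ of unbounded self-adjoint operators if $\rho_j$ has finite second moments with respect to $\bm x_j$ for $j=1,2,3$. Consequently, the triangle inequality for $\W$ holds for all density operators with finite second moments.
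\end{corollary}
\begin{proof}
    Apply Lemma \ref{lem:truncation} to each pair $(\rho_j,\bm x_j)$. The resulting bounded tuples $\bm x_1^{(n)}$, $\bm x_2^{(n)}$, $\bm x_3^{(n)}$ satisfy \eqref{eq:subadditivity} for every $n$. Since $\Phi^{(2)}$, $\Psi^{(2)}$ and $(\Psi\circ\Phi)^{(2)}$ are continuous, the three costs converge to those for $\bm x_1$, $\bm x_2$, $\bm x_3$ as $n\to\infty$. This proves the first claim, and the second follows as in Corollary \ref{cor:triangle}.
\end{proof}

\end{document}
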